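\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\Mout}{M_{\mathrm{out}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\MCM}{MCM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
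\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Reachability for right-angled Kac--Moody cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Frobenius categories $\cC_w$ attached to elements $w$ of the Weyl group of a symmetric Kac--Moody algebra. When the Cartan matrix has no entry $-1$, we prove for every $w$ that any two cluster tilting objects of $\cC_w$ are connected by mutations. This settles the reachability conjecture for these algebras, and identifies the rigid modules in $\cC_w$ with the cluster monomials. We prove the same connectivity for maximal Cohen--Macaulay modules over the isolated quotient singularities $\frac1n(1,1,n-2)$. Both results come from a general criterion for graded quivers with potential, proved by lowering the highest degrees of a rigid representation.
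\end{abstract}

\maketitle

\section{Introduction}

A categorical model of a cluster algebra should have no more cluster tilting objects than the algebra has clusters. This amounts to the connectivity of its exchange graph. In this paper we prove connectivity for two families of categories, wild in general, which come from Lie theory and from singularity theory.

Our starting point is the work of August, Cheung, Faber, Gratz and Schroll \cite{ACFGS} on graded maximal Cohen--Macaulay (MCM) modules over the $A_\infty$ curve singularity. That category is tame. Its indecomposable objects are arcs, mutation is a flip, and connectivity of the exchange graph, in a transfinite sense, becomes a statement about triangulations. In a wild category the indecomposable objects cannot be listed, and one needs a different reason for an arbitrary rigid object to be \emph{reachable}, that is, to lie in $\add T$ for an iterated mutation $T$ of the initial cluster tilting object.

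Connectivity is known for cluster categories of acyclic quivers \cite{BMRRT,Hub} and, more generally, of hereditary categories with a tilting object \cite{FG}. It fails for the Markov quiver \cite{Pla}. The additive reachability conjecture \cite[Conjecture 2.9]{BFL} predicts that it holds whenever some cluster tilting object is connected to its suspension. See \cite{dense} for recent progress in finite mutation type, and \cite{Sak} for a monoidal analogue in acyclic type.

The central examples are the categories $\cC_w$ of modules over preprojective algebras, introduced by Buan, Iyama, Reiten and Scott \cite{BIRS} and by Geiss, Leclerc and Schr\"oer \cite{GLS11}. Here $w$ is an element of the Weyl group of a symmetric Kac--Moody algebra, and $\cC_w$ categorifies the coordinate ring of the unipotent group $N(w)$. For these categories the conjecture goes back to \cite[Conjecture 6.10]{GLS06} in Dynkin type. We prove the following.

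\begin{theorem}[Theorem \ref{T:Cw}]\label{T:introCw}
Consider a symmetric Kac--Moody algebra whose Cartan matrix has no entry $-1$. For every element $w$ of its Weyl group, the exchange graph of cluster tilting objects in $\cC_w$ is connected, and every rigid module in $\cC_w$ is reachable.
\end{theorem}

The hypothesis says that the Weyl group is right-angled. It holds for $\widehat{\mathfrak{sl}}_2$ and for all symmetric hyperbolic algebras of rank two. There is no restriction on the rank or on the length of $w$, and the quiver of $\cC_w$ is not assumed to be mutation acyclic or mutation finite. As a consequence, the rigid modules are classified by the cluster algebra.

\begin{cor}[Corollary \ref{C:monomials}]
In the setting of Theorem \ref{T:introCw}, the cluster character is a bijection from the isomorphism classes of rigid modules in $\cC_w$ to the cluster monomials of $\bC[N(w)]$.
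\end{cor}

Our method also applies to singularities. Iyama and Yoshino \cite{IY} used mutation to classify the rigid MCM modules over the quotient singularity $\frac13(1,1,1)$. This is the first member of an infinite family.

\begin{theorem}[Theorem \ref{T:MCM}]
Let $n\geq3$ be odd, and let $R$ be the complete local ring of the quotient singularity $\frac1n(1,1,n-2)$. Then the exchange graph of cluster tilting objects in $\MCM R$ is connected, and every rigid MCM $R$-module is reachable.
\end{theorem}

Both families are described by quivers with potential in the sense of Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2}. Their multiple arrows give rise to a grading which is \emph{symmetric}, meaning that the potential has degree $0$ and some automorphism negates all degrees. Our main tool is the following criterion.

\begin{theorem}[Theorem \ref{T:descent}, Corollary \ref{C:connected}]\label{T:introcriterion}
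Let $(Q,W)$ be a Jacobi-finite nondegenerate quiver with potential over $\bC$ with a symmetric grading. Suppose that in every iterated mutation of $(Q,W)$, any two vertices joined by more than one arrow are joined by an arrow of nonzero degree. If a $2$-Calabi--Yau category has a cluster tilting object whose endomorphism algebra is the Jacobian algebra of $(Q,W)$, then its exchange graph is connected.
\end{theorem}

As in Hubery's treatment of the hereditary case \cite{Hub}, the proof is a descent. The quantity which decreases is, however, a sum of degrees. A rigid representation can be graded symmetrically, and we mutate at the vertices where it attains its highest degree. If this never lowers a degree, then rigidity produces paths which no relation can kill, and the Jacobian algebra is infinite dimensional.

The hypothesis of Theorem \ref{T:introcriterion} concerns a whole mutation class. In Section \ref{S:cancel} we verify it by passing to characteristic $2$, where the raising operator of $\mathrm{SL}_2$ is a differential which cancels double arrows. In both families only quivers of type $A$ remain.

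We do not prove the conjecture for all symmetric Kac--Moody algebras. Theorem \ref{T:Cw} allows entries $-1$ provided that the quiver which remains after cancellation has finite type. It gives nothing new for Dynkin types, or for the wild Grassmannian categories which generalise the category of \cite{ACFGS}.

\section{Graded quivers with potential}\label{S:graded}

In this section we recall the facts we need on mutation, and equip rigid representations with symmetric gradings. All fields are algebraically closed, quivers are finite, and paths are composed from right to left. A $2$-Calabi--Yau category is assumed to be triangulated, Hom-finite and Krull--Schmidt. We write $[x]_+=\max(x,0)$.

\subsection{Quivers and their mutations}

Let $Q$ be a quiver without loops or $2$-cycles, and let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Mutation at $k$ negates row $k$ and column $k$ of the matrix $B=(b_{ij})$, and replaces the other entries by
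\begin{equation}\label{E:matrix}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}
This rule makes sense for any real skew-symmetric matrix. A vector $x\in\bZ^{Q_0}$ is mutated as an extra row:
\begin{equation}\label{E:vector}
x'_k=-x_k,\qquad x'_j=x_j+[x_k]_+[b_{kj}]_+-[-x_k]_+[-b_{kj}]_+\quad(j\neq k).
\end{equation}
We say that $Q$ has \emph{finite type} if it is mutation equivalent to a disjoint union of Dynkin quivers. By \cite[Theorem 1.8]{FZ}, this holds if and only if no iterated mutation of $Q$ has a multiple arrow.

\begin{lemma}\label{L:complete}
If $Q$ has finite type, then every $x\in\bZ^{Q_0}$ can be mutated to a vector with nonnegative entries.
\end{lemma}

\begin{proof}
Formula \eqref{E:vector} is the rule for $g$-vectors under a change of initial seed, and it is linear on each $g$-vector cone \cite[Theorem 1.7]{DWZ2}. In finite type these cones cover $\bR^{Q_0}$, see \cite[Section 10]{Rea}. Mutate to a seed whose cone contains $x$.
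\end{proof}

We follow \cite{DWZ1} for quivers with potential (QPs). The \emph{Jacobian algebra} $J$ of $(Q,W)$ is the quotient of the completed path algebra by the closed ideal generated by the cyclic derivatives $\partial_aW$. The QP is \emph{Jacobi-finite} if $J$ is finite dimensional, and \emph{nondegenerate} if no iterated mutation has a $2$-cycle. The potential is \emph{rigid} if every cycle of positive length lies in the closed span of the commutators in $J$. A QP with rigid potential is nondegenerate \cite[Corollary 8.2]{DWZ1}. Mutation at $k$ preserves Jacobi-finiteness, and it preserves the algebra $(1-e_k)J(1-e_k)$, by the isomorphism sending a path $ba$ through $k$ to the composite arrow $[ba]$ \cite[Section 6]{DWZ1}.

\subsection{Rigid representations}

Let $(Q,W)$ be Jacobi-finite and nondegenerate over $\bC$. A \emph{decorated representation} $\cM=(M,V)$ consists of a finite dimensional left $J$-module $M$ and a finite dimensional vector space $V_i$ for each vertex $i$. It is \emph{negative} if $M=0$. At each vertex there are maps
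\[
\Min(i)\xrightarrow{\alpha_i}M_i\xrightarrow{\beta_i}\Mout(i)\xrightarrow{\gamma_i}\Min(i),
\quad\text{where}\quad
\Min(i)=\bigoplus_{a\colon s\to i}M_s,\quad \Mout(i)=\bigoplus_{b\colon i\to t}M_t.
\]
The maps $\alpha_i$ and $\beta_i$ are given by the arrows, and $\gamma_i$ by the second derivatives $\partial_{ba}W$. The relations $\partial_aW$ give a projective presentation of $\rad(Je_i)$, so $\ker\gamma_i=\Hom_J(\rad(Je_i),M)$. Writing $S_i$ for the simple module at $i$, we put
\[
U_i=\ker\beta_i=\Hom_J(S_i,M),\qquad R_i=\ker\gamma_i/\im\beta_i=\Ext^1_J(S_i,M).
\]
The \emph{$g$-vector} of $\cM$ has entries $g_i=\dim R_i-\dim U_i+\dim V_i$. Applying $\Hom_J(M,-)$ to a minimal injective copresentation of $M$ gives a map
\begin{equation}\label{E:rigid}
\bigoplus_i\Hom_\bC(M_i,U_i)\longrightarrow\bigoplus_i\Hom_\bC(M_i,R_i).
\end{equation}

\begin{dfn}
The decorated representation $\cM$ is \emph{rigid} if \eqref{E:rigid} is surjective and $V_i=0$ whenever $M_i\neq0$.
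\end{dfn}

This says that the $E$-invariant of \cite{DWZ2} vanishes, and it implies that $\Ext^1_J(M,M)=0$. By \cite[Proposition 2.4]{AIR}, vector space duality identifies rigid representations with $\tau$-rigid pairs of right $J$-modules. In particular, a rigid representation is determined by its $g$-vector \cite[Theorem 5.5]{AIR}, and for each $i$ it has $U_i=0$ or $R_i=0$ \cite[Proposition 2.5]{AIR}.

The mutation $\cM'=\mu_k\cM$ is a decorated representation of $\mu_k(Q,W)$, constructed in \cite[Section 10]{DWZ1}. It has the same spaces as $\cM$ away from $k$, and
\begin{equation}\label{E:Mk}
M'_k=R_k\oplus\im\gamma_k\oplus\frac{\ker\alpha_k}{\im\gamma_k}\oplus V_k,\qquad
\ker\beta'_k=R_k\oplus V_k,\qquad \im\beta'_k=\ker\alpha_k.
\end{equation}
Mutation is an involution up to right-equivalence and commutes with direct sums. It preserves rigidity by \cite[Theorem 7.1]{DWZ2}.

\subsection{Symmetric gradings}

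A \emph{grading} of $(Q,W)$ assigns an integer to each arrow so that all cycles occurring in $W$ have degree $0$. Then $J$ is a graded algebra. A grading of $\cM$ is a grading of the module $M$ and of the spaces $V_i$. We denote homogeneous components by upper indices, and grade $\Min(i)$ and $\Mout(i)$ so that $\alpha_i,\beta_i,\gamma_i$ have degree $0$:
\begin{equation}\label{E:inout}
\Min(i)^d=\bigoplus_{a\colon s\to i}M_s^{d-\deg a},\qquad
\Mout(i)^d=\bigoplus_{b\colon i\to t}M_t^{d+\deg b}.
\end{equation}
Using a graded injective copresentation, the map \eqref{E:rigid} also has degree $0$.

Gradings are mutated by setting $\deg a^*=-\deg a$ and $\deg[ba]=\deg a+\deg b$. The reduction step can be performed with homogeneous substitutions \cite[Theorem 6.6]{AO}, and the splittings in \eqref{E:Mk} can be chosen homogeneous. Thus mutation of graded QPs and their graded representations is a well-defined involution up to degree preserving right-equivalence.

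\begin{lemma}\label{L:g}
Let $\cM$ be a graded rigid representation, fix $d\in\bZ$, and put
\[
x_i=\dim R_i^d-\dim U_i^d+\dim V_i^d.
\]
Under mutation at $k$, the rule \eqref{E:vector} holds for $x_k$, and for each $x_j$ such that all arrows between $j$ and $k$ have degree $0$.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Lemma 5.2]{DWZ2}, keeping track of degrees. By \eqref{E:Mk} we have $U'_k\cong R_k\oplus V_k$, and symmetrically $U_k\cong R'_k\oplus V'_k$. Hence $x'_k=-x_k$. By rigidity one of $U_k$ and $R_k\oplus V_k$ vanishes, so $\dim (U'_k)^d=[x_k]_+$.

Suppose that $r=b_{kj}\geq0$, and write $\Min(j)=M_k^{\oplus r}\oplus L$. The first component of $\gamma_j$ factors through $\alpha_k^{\oplus r}$. More precisely, there are maps $\psi$ and $\eta$ of degree $0$ such that $\gamma_j(u)=(\alpha_k^{\oplus r}\psi u,\eta u)$, while the corresponding map after mutation, but before reduction, is
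\[
\gamma'_j\colon\Mout(j)\oplus(M'_k)^{\oplus r}\to\Min(k)^{\oplus r}\oplus L,\qquad
(u,v)\mapsto\bigl(\psi u+(\beta'_k)^{\oplus r}v,\ \eta u\bigr).
\]
Since $\im\beta'_k=\ker\alpha_k$, projection to $u$ gives a graded exact sequence
\[
0\to(U'_k)^{\oplus r}\to\ker\gamma'_j\to\ker\gamma_j\to0.
\]
Reduction changes neither the Jacobian algebra nor the module, so it does not change $\ker\gamma'_j$. As $x_j=\dim(\ker\gamma_j)^d-\dim M_j^d+\dim V_j^d$, we obtain $x'_j=x_j+r[x_k]_+$. If $b_{kj}<0$, exchange the roles of $\cM$ and $\cM'$.
\end{proof}

\begin{dfn}
A graded QP, or a graded QP together with a graded decorated representation, is \emph{symmetric} if there is a degree preserving right-equivalence between it and the object obtained by negating all degrees.
\end{dfn}

Mutation commutes with negating degrees, so it preserves symmetry. Right-equivalences fix the vertices. Hence a symmetric representation satisfies $\dim M_i^d=\dim M_i^{-d}$, and a symmetric QP has equally many arrows $i\to j$ of degrees $d$ and $-d$. For a symmetric QP, we record the degrees in the skew-symmetric matrix $B(\lambda)$ with entries
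\[
b_{ij}(\lambda)=\sum_{a\colon i\to j}\lambda^{\deg a}-\sum_{a\colon j\to i}\lambda^{\deg a}.
\]
The nonzero coefficients of each entry have a common sign. Reduction removes pairs of opposite arrows of opposite degrees, so for a nondegenerate QP the matrix $B(\lambda)$ mutates by \eqref{E:matrix}, with $[-]_+$ applied to each coefficient. In particular, mutation commutes with evaluation at any real $\lambda>0$.

Gradability of rigid modules is a familiar phenomenon, see for example \cite{KMV}. We need the following symmetric version.

\begin{lemma}\label{L:gradable}
Let $(Q,W)$ have a symmetric grading. After doubling the degrees of the arrows, every rigid representation admits a symmetric grading.
\end{lemma}

\begin{proof}
Place $V$ in degree $0$, and fix a right-equivalence $\iota$ of $(Q,W)$ with itself which negates degrees. We treat each indecomposable summand of $M$ separately, using the same $\iota$, so assume that $M$ is indecomposable.

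The map sending a homogeneous $f\in J$ to the action of $(\deg f)f$ is a derivation $J\to\End_\bC(M)$. It is inner because $\Ext^1_J(M,M)=0$. Thus there is $h\in\End_\bC(M)$ with $[h,f]=(\deg f)f$ on $M$. The generalised eigenspaces of $h$ grade $M$ by $\bC$. As $M$ is indecomposable, the eigenvalues lie in one coset of $\bZ$, and after translation we have a $\bZ$-grading.

Twisting $M$ by $\iota$ and negating its degrees gives another graded $J$-module. It is rigid with the same $g$-vector, so it is isomorphic to $M$ as an ungraded module. By \cite[Theorem 4.1]{GG}, it is a shift of $M$ as a graded module. After doubling all degrees this shift is even, and we remove it by shifting $M$ by half as much.
\end{proof}

\section{Mutation of rigid representations}\label{S:descent}

In this section we prove Theorem \ref{T:introcriterion}. Throughout, $(Q,W)$ is a Jacobi-finite nondegenerate graded QP over $\bC$.

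\begin{dfn}
A symmetric grading of $(Q,W)$ is \emph{separating} if, in every iterated mutation of $B(\lambda)$, each entry which is a constant polynomial lies in $\{-1,0,1\}$.
\end{dfn}

\subsection{Tight paths}

We first extract a consequence of Jacobi-finiteness. Suppose we are given a set $S$ of vertices and real numbers $\eps_i\geq0$ for $i\in S$ such that
\begin{equation}\label{E:bound}
|\deg a|\leq\eps_s+\eps_t\qquad\text{for all arrows }a\colon s\to t\text{ with }s,t\in S.
\end{equation}
Call an arrow $a\colon s\to t$ \emph{tight} if $s,t\in S$ and $\deg a=\eps_s+\eps_t$. Put
\[
I=\{i\in S\mid\eps_i=0\},\qquad P=S\setminus I,\qquad C=eJe,\quad\text{where } e=\sum_{i\in Q_0\setminus I}e_i.
\]
For $p,q\in P$, write $p\rightsquigarrow q$ if $e_q(\rad C/\rad^2C)e_p$ is nonzero in degree $\eps_p+\eps_q$. For example, a tight arrow $p\to q$ gives $p\rightsquigarrow q$, since an arrow does not lie in $\rad^2J$.

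\begin{lemma}\label{L:nocycle}
If $p_0\rightsquigarrow p_1\rightsquigarrow\dots\rightsquigarrow p_\ell$, then $\rad^\ell J\neq0$. In particular, the relation $\rightsquigarrow$ has no cycles.
\end{lemma}

\begin{proof}
Let $\pi$ be a path of tight arrows from $s$ to $t$ which occurs in $\partial_aW$, where $a\colon t\to s$. Summing over the interior vertices $i$ of $\pi$, we find
\[
\eps_s+\eps_t+2\sum_i\eps_i=\deg\pi=-\deg a\leq\eps_s+\eps_t.
\]
This shows:
\begin{equation}\label{E:interior}
\text{a path of tight arrows occurring in some $\partial_aW$ has all its interior vertices in $I$.}
\end{equation}

Call a path of positive length a \emph{segment} if its endpoints lie outside $I$ and its interior vertices lie in $I$. Any path with endpoints outside $I$ is uniquely a product of segments. For $1\leq j\leq\ell$, choose a nonzero linear form $\phi_j$ on $e_{p_j}Je_{p_{j-1}}$ which vanishes on $\rad^2C$ and in all degrees other than $\eps_{p_{j-1}}+\eps_{p_j}$. This degree is positive, so a path on which $\phi_j$ is nonzero is a segment. By \eqref{E:bound}, all arrows of such a segment are tight.

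Define a linear form $\Phi$ on the path algebra by
\[
\Phi(\sigma_\ell\cdots\sigma_1)=\phi_\ell(\sigma_\ell)\cdots\phi_1(\sigma_1)
\]
whenever each $\sigma_j$ is a segment from $p_{j-1}$ to $p_j$, and by $\Phi=0$ on all other paths. Since $J$ is finite dimensional, $\Phi$ vanishes on all sufficiently long paths, and so extends continuously to the completed path algebra. It is nonzero on some path of length at least $\ell$. It therefore suffices to show that $\Phi(u\,\partial_aW\,v)=0$ for all arrows $a$ and paths $u,v$.

We may assume that $\Phi(u\pi v)\neq0$ for some path $\pi$ occurring in $\partial_aW$. Then $\pi$ consists of tight arrows, so by \eqref{E:interior} it lies within a single segment $\sigma_j=u'\pi v'$ of $u\pi v$. Thus $u=\sigma_\ell\cdots\sigma_{j+1}u'$ and $v=v'\sigma_{j-1}\cdots\sigma_1$. Put $c=\prod_{i\neq j}\phi_i(\sigma_i)$. We claim that
\[
\Phi(u\pi'v)=c\,\phi_j(u'\pi'v')
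\]
for every path $\pi'$ occurring in $\partial_aW$. If the interior vertices of $\pi'$ lie in $I$, this is the definition of $\Phi$. Otherwise the left side vanishes by \eqref{E:interior}, and the right side vanishes because $u'\pi'v'\in\rad^2C$. Hence $\Phi(u\,\partial_aW\,v)=c\,\phi_j(u'\,\partial_aW\,v')=0$.
\end{proof}

\subsection{Lowering the highest degree}

Now assume that the grading is symmetric and separating. Let $\cM$ be a symmetric graded rigid representation, with support $S=\{i\mid M_i\neq0\}$. For $i\in S$ let $h_i$ be the highest degree occurring in $M_i$. By symmetry the lowest degree is $-h_i$, so $h_i\geq0$. We define the \emph{height} of $\cM$ to be $\sum_{i\in S}(h_i+1)$.

\begin{ex}
Give the arrows of the Kronecker quiver $1\rightrightarrows2$ degrees $1$ and $-1$. Multiplication of binary forms defines a rigid representation with $M_1=\mathrm{Sym}^n\bC^2$ and $M_2=\mathrm{Sym}^{n+1}\bC^2$. Here $h_1=n$ and $h_2=n+1$. Mutation at $2$ replaces $M_2$ by $\mathrm{Sym}^{n-1}\bC^2$, and so lowers the height.
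\end{ex}

\begin{proposition}\label{P:lower}
If $M\neq0$, then some sequence of mutations lowers the height of $\cM$.
\end{proposition}

\begin{proof}
Let $N$ be the largest of the integers $2h_i$ for $i\in S$, and $h_s+h_t+\deg a$ for arrows $a\colon s\to t$ with $s,t\in S$. Put $\eps_i=N/2-h_i\geq0$. By symmetry \eqref{E:bound} holds, and we obtain sets $I$ and $P$ as above. These data stay fixed for the rest of the proof. By \eqref{E:inout}, for $i\in S$ the degrees occurring in $\Min(i)$ and $\Mout(i)$ have absolute value at most $N/2+\eps_i=N-h_i$.

Consider a mutation at $k\in I$. It preserves \eqref{E:bound} because $\eps_k=0$. Since $V_k=0$, formula \eqref{E:Mk} shows that $M'_k$ vanishes in degrees above $N/2=h_k$. So the mutation either lowers the height, or preserves $S$ and all the $h_i$.

By an \emph{$I$-seed} we mean a graded QP with representation obtained from the given one by a sequence of mutations at vertices of $I$. If $I$ is empty, the given one is the only $I$-seed. Suppose for a contradiction that the proposition fails. Then all $I$-seeds satisfy \eqref{E:bound} and have the same $S$ and the same $h_i$. They also have isomorphic graded algebras $C$, compatibly with the vertices, and so they define the same relation $\rightsquigarrow$. We will find a cycle for this relation.

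In every $I$-seed, the arrows of the full subquiver $Q_I$ on $I$ have degree $0$. As the grading is separating, no iterated mutation of $Q_I$ has a multiple arrow. Hence $Q_I$ has finite type, and Lemma \ref{L:complete} applies to it.

\smallskip
\emph{Step 1. In every $I$-seed we have}
\begin{equation}\label{E:vanish}
U_i^{N/2}=0\quad\text{for }i\in I,\qquad\qquad R_i^{N-h_i}=0\quad\text{for }i\in S.
\end{equation}
We first note that, in any $I$-seed, the first condition implies the second. Indeed, $U_i$ is a subspace of $M_i$, so $\Hom_\bC(M_i,U_i)$ vanishes in degree $N$: for $i\in P$ because $2h_i<N$, and for $i\in I$ by the first condition. As \eqref{E:rigid} is surjective, its target vanishes in degree $N$ too. This component contains $\Hom_\bC(M_i^{-h_i},R_i^{N-h_i})$, and $M_i^{-h_i}\neq0$.

Now consider the vector $x=(\dim R_i^{N/2}-\dim U_i^{N/2})_{i\in I}$. By Lemma \ref{L:g}, it mutates by \eqref{E:vector} for the quiver $Q_I$. Choose an $I$-seed in which $x\geq0$. Since $U_i=0$ or $R_i=0$ for each $i$, the first condition of \eqref{E:vanish} holds in this seed. Therefore so does the second, and $x=0$. The zero vector is fixed by mutation, so $x=0$ in every $I$-seed, and \eqref{E:vanish} holds in all of them.

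\smallskip
\emph{Step 2. In any $I$-seed, if a tight arrow starts at $p\in P$, then a tight arrow ends at $p$.}

Put $d=N-h_p>h_p$. If there is a tight arrow $p\to t$, then by symmetry there is also an arrow $p\to t$ of degree $-\eps_p-\eps_t$. Hence $\Mout(p)^d$ contains $M_t^{h_t}\neq0$. As $M_p^d=0$ and $R_p^d=0$, the map $\gamma_p$ is injective in degree $d$. Thus $\Min(p)^d\neq0$, and by \eqref{E:inout} and \eqref{E:bound} only tight arrows contribute to this space.

\smallskip
For $p\in P$, let $y(p)\in\bZ^I$ be the vector whose $i$-th entry is the coefficient of $\lambda^{\eps_p}$ in $b_{pi}(\lambda)$. It counts the tight arrows between $p$ and $I$, with signs. Since the entries of $B(\lambda)$ indexed by $I\times I$ are constant, $y(p)$ mutates by \eqref{E:vector}. Call $p$ \emph{active} if a tight arrow starts at $p$ in some $I$-seed. By Lemma \ref{L:complete}, $p$ is active if $y(p)\neq0$.

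\smallskip
\emph{Step 3. For each active $p$ there is an active $p'$ with $p'\rightsquigarrow p$.}

There is an $I$-seed in which $y(p)\geq0$ and a tight arrow starts at $p$. If $y(p)\neq0$ this is Lemma \ref{L:complete}, and if $y(p)=0$ it is the definition of being active. By Step 2, this seed has a tight arrow $p'\to p$. Since $y(p)\geq0$ and there are no $2$-cycles, $p'\notin I$. So $p'$ is an active vertex of $P$, and $p'\rightsquigarrow p$.

\smallskip
\emph{Step 4. There is an active vertex.}

If $I$ is empty, then there is a tight arrow by the choice of $N$, and its source is active. Otherwise, the arrows of $Q_I$ act nilpotently on the nonzero space $\bigoplus_{i\in I}M_i^{N/2}$. So for some $i\in I$ there is a nonzero $m\in M_i^{N/2}$ which they all annihilate. As $U_i^{N/2}=0$, some arrow $a\colon i\to p$ has $am\neq0$, and necessarily $p\in P$. Then $N/2+\deg a\leq h_p$, which together with \eqref{E:bound} gives $\deg a=-\eps_p$. By symmetry $y(p)\neq0$, so $p$ is active.

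\smallskip
Since $P$ is finite, Steps 3 and 4 produce a cycle for $\rightsquigarrow$. This contradicts Lemma \ref{L:nocycle}.
\end{proof}

\subsection{The exchange graph}

We can now conclude by induction on the height.

\begin{theorem}\label{T:descent}
Let $(Q,W)$ be a Jacobi-finite nondegenerate QP over $\bC$ with a separating symmetric grading. Then every rigid decorated representation can be made negative by a finite sequence of mutations.
\end{theorem}

\begin{proof}
The hypotheses are preserved by mutation and by doubling the degrees. Choose a symmetric grading of the representation using Lemma \ref{L:gradable}, and apply Proposition \ref{P:lower} until the height is $0$.
\end{proof}

\begin{cor}\label{C:connected}
Let $(Q,W)$ be as in Theorem \ref{T:descent}, and let $\cC$ be a $2$-Calabi--Yau category with a cluster tilting object whose endomorphism algebra is $J$ or $J^{\mathrm{op}}$. Then the exchange graph of cluster tilting objects in $\cC$ is connected, and every rigid object is reachable.
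\end{cor}

\begin{proof}
The hypotheses are preserved by reversing all arrows, so we may assume that the endomorphism algebra is $J$. Let $n=|Q_0|$. Consider the graph whose vertices are the basic rigid representations with $n$ indecomposable summands, two being adjacent if they share $n-1$ summands. By \cite[Theorem 4.1]{AIR}, it is isomorphic to the exchange graph of $\cC$. It has a unique negative vertex.

Mutation at $k$ induces an isomorphism between the graphs of $(Q,W)$ and $\mu_k(Q,W)$. It sends the negative vertex to a neighbour of the negative vertex, since it only changes the summand at $k$. Hence a vertex which becomes negative after $r$ mutations has distance at most $r$ from the negative vertex, and the graph is connected by Theorem \ref{T:descent}. Finally, every rigid object lies in $\add T$ for some cluster tilting object $T$ \cite[Theorems 2.10 and 4.1]{AIR}.
\end{proof}

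\begin{remark}
The grading must be assumed to be separating. The zero grading is always symmetric, and the Markov quiver has a Jacobi-finite nondegenerate potential whose exchange graph is disconnected \cite{Pla}.
\end{remark}

\section{Cancelling multiple arrows}\label{S:cancel}

In this section we show that a grading is separating by comparing it with an auxiliary QP in characteristic $2$. Only matrices are compared, so no representations need to be lifted to characteristic $0$. Let $\Bbbk=\overline{\mathbb F}_2$.

\subsection{Twisted complexes}

Let $(Q,W)$ be a nondegenerate QP over $\Bbbk$, and let $A_{ij}$ be the span of the arrows $i\to j$. The Koszul dual of the completed Ginzburg dg algebra is a minimal, strictly unital $A_\infty$-category $\cA$, see \cite[Section 8.1]{KS} and \cite[Appendix A]{KY}. It has an object $S_i$ for each vertex, and its nonzero morphism spaces are
\[
\hom^0(S_i,S_i)=\Bbbk,\quad\hom^1(S_i,S_j)=A_{ij}^*,\quad\hom^2(S_j,S_i)=A_{ij},\quad\hom^3(S_i,S_i)=\Bbbk.
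\]
Its products are given by the units, by the evaluation pairings between degrees $1$ and $2$, and by the maps $(\hom^1)^{\otimes n}\to\hom^2$ dual to the cyclic derivatives of $W$.

Let $\cD(Q,W)$ be the homotopy category of twisted complexes over $\cA$. It is equivalent to the finite dimensional derived category of the Ginzburg algebra. It has a bounded $t$-structure whose heart is the category of finite dimensional $J$-modules, with simple objects $S_i$. Keller and Yang \cite[Sections 3 and 5]{KY} construct two equivalences $\cD(\mu_k(Q,W))\to\cD(Q,W)$, which send the standard heart to the two tilts at $S_k$. One of them sends the simple object at $k$ to $S_k[-1]$, and the simple object at $j\neq k$ to
\begin{equation}\label{E:twist}
\begin{cases}
\operatorname{cone}\bigl(\hom(S_k,S_j)\otimes S_k\to S_j\bigr)&\text{if }\Ext^1(S_k,S_j)\neq0,\\
S_j&\text{otherwise.}
\end{cases}
\end{equation}

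The following lemma uses the method of Hara and Wemyss \cite{HW} for moving an object without negative self-extensions into a heart.

\begin{lemma}\label{L:noKronecker}
Suppose that $Q$ has finite type. Let $Z=X\oplus Y$ in $\cD(Q,W)$, with $X$ and $Y$ nonzero, $\End(Z)=\Bbbk\times\Bbbk$ and $\Ext^{<0}(Z,Z)=0$. Then $\dim\Ext^1(X,Y)\leq1$.
\end{lemma}

\begin{proof}
Consider any heart obtained from the standard one by finitely many tilts at simple objects. It is the module category of a Jacobian algebra in the mutation class of $(Q,W)$. This class contains a union of Dynkin quivers, so the heart is representation-finite by \cite[Theorem 7.1]{BIRSm}.

The tilt of such a heart at any torsion pair $(\cT,\cF)$ is a finite composite of simple tilts. Indeed, if $\cF\neq0$ then it contains a simple object $L$. After tilting at $L$, it remains to tilt at the torsion-free class $\{F\in\cF\mid\Hom(F,L)=0\}$, which has fewer indecomposable objects than $\cF$.

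Suppose that the lowest and highest cohomology objects of $Z$ with respect to such a heart lie in degrees $a<b$. Then $\Hom(H^bZ,H^aZ)\cong\Hom(Z,Z[a-b])=0$. So there is a torsion pair with $H^bZ\in\cT$ and $H^aZ\in\cF$. With respect to the tilted heart, generated by $\cF[1]$ and $\cT$, the cohomology of $Z$ lies in degrees $a+1,\dots,b$.

By induction, and after a common shift, $X$ and $Y$ are Hom-orthogonal bricks in a representation-finite heart. Nonproportional nonzero classes in $\Ext^1(X,Y)$ have nonisomorphic indecomposable middle terms. As $\Bbbk$ is infinite, $\dim\Ext^1(X,Y)\leq1$.
\end{proof}

\subsection{Doubled quivers}

Fix $r\geq0$ and let $G=\mathrm{SL}_2(\Bbbk)^r$. All $G$-modules below are finite dimensional and rational. The character $\ch H$ of such a module is a Laurent polynomial in $z_1,\dots,z_r$ with nonnegative coefficients, invariant under each substitution $z_c\mapsto z_c^{-1}$.

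\begin{dfn}
A \emph{doubled QP} is a QP $(Q,W)$ over $\Bbbk$ with an action of $G$ on each space $A_{ij}$ such that:
\begin{enumerate}
\item the arrows $i\to j$ are partitioned into fixed arrows and pairs, where each pair spans a copy of the standard representation of one factor of $G$;
\item $W$ is a finite linear combination of cycles, and is $G$-invariant up to cyclic equivalence.
\end{enumerate}
We write $(Q^\circ,W^\circ)$ for the QP obtained by deleting all the pairs. For $\delta\in\bR^r$, we write $B[\delta]$ for the skew-symmetric matrix of $Q$ in which a fixed arrow counts as $1$ and a pair belonging to the $c$-th factor counts as $\delta_c$.
\end{dfn}

In the next proof we turn a square-zero symmetry into a differential, in the spirit of the Duflo--Serganova functor for Lie superalgebras \cite{DS}.

\begin{proposition}\label{P:cancel}
Let $(Q,W)$ be a doubled QP with rigid potential such that $Q^\circ$ has finite type. Fix a sequence of mutations $\mu$ and vertices $i\neq j$. Then there are a $G$-module $H$ and a sign such that
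\[
\mu\bigl(B[z_1+z_1^{-1},\dots,z_r+z_r^{-1}]\bigr)_{ij}=\pm\ch H(z)\qquad\text{for all }z\in\bR_{>0}^r.
\]
Moreover, if $\ch H$ is constant, then $\dim H\leq1$.
\end{proposition}

\begin{proof}
\emph{Step 1. Equivariant twisted complexes.}
The group $G$ acts on $\cA$ by strict automorphisms. Call a twisted complex $X=(\bigoplus_iK_i\otimes S_i,\partial)$ \emph{equivariant} if the $K_i$ are graded $G$-modules, and $\partial$ is invariant and strictly triangular for a filtration by $G$-submodules. The morphism complex between two such objects is a complex of $G$-modules. Shifts and the cones in \eqref{E:twist}, applied to equivariant objects, are again equivariant. By induction, the simple objects of $\cD(\mu(Q,W))$ are therefore represented by equivariant twisted complexes $X_i$ over $\cA$.

As $(Q,W)$ is nondegenerate, $\Ext^*(X_i,X_j)$ is concentrated in degree $1$ or in degree $2$ for $i\neq j$, while $\Ext^*(X_i,X_i)$ consists of one-dimensional spaces in degrees $0$ and $3$. Consider the Euler form
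\[
\chi(X,Y)=\sum_n(-1)^n\ch\Ext^n(X,Y).
\]
It can be computed on the morphism complex. Since characters of $G$ are self-dual, it is bilinear in the classes $[X]=\sum_{i,n}(-1)^n\ch(K_i^n)[S_i]$. The matrix of $-\chi$ on the $S_i$ is $B[z+z^{-1}]$, so $\chi$ is skew-symmetric.

Evaluate at $z\in\bR^r_{>0}$ and put $c_{ij}=-\chi(X_i,X_j)$. Then $c_{kj}>0$ precisely when $\Ext^1(X_k,X_j)\neq0$. So a further mutation at $k$ replaces $[X_k]$ by $-[X_k]$, and $[X_j]$ by $[X_j]+[c_{kj}]_+[X_k]$. This changes the matrix $(c_{ij})$ by matrix mutation. The first assertion follows, with $H=\Ext^*(X_i,X_j)$.

Now suppose that $H\neq0$ has constant character. Let $X,Y$ be the objects $X_i,X_j$, ordered so that $\Ext^1(X,Y)\neq0$. By skew-symmetry of $\chi$, and since one-dimensional $G$-modules are trivial, the whole of $\Ext^*(X\oplus Y,X\oplus Y)$ has weight $0$. We must show that $\dim\Ext^1(X,Y)=1$.

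\smallskip
\emph{Step 2. Changing the differential.}
We use weights for the diagonal torus $z_1=\dots=z_r$. Let $E$ be the sum of the raising operators of the factors in the Lie algebra of $G$. It raises weights by $2$. As $\Bbbk$ has characteristic $2$, we have $E^2=0$ on every $G$-module.

Give an element of cohomological degree $n$ and weight $m$ the new degree $n+m/2$. There are no signs in characteristic $2$, so $A_\infty$-categories and twisted complexes may equally well be graded by $\frac12\bZ$. The products of $\cA$ keep their degrees, and $E$ is a square-zero derivation of all of them, of degree $1$. Hence setting $m_1=E$ defines a strictly unital $A_\infty$-category $\cA^\sharp$.

For an equivariant twisted complex $X=(\bigoplus K_i\otimes S_i,\partial)$, let $E_K$ denote the action of $E$ on the spaces $K_i$, and put
\[
X^\sharp=\Bigl(\bigoplus K_i\otimes S_i,\ \partial+E_K\otimes1\Bigr).
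\]
By strict unitality, the Maurer--Cartan expression of $X^\sharp$ over $\cA^\sharp$ is the sum of that of $X$, of $E\cdot\partial$, and of $E_K^2\otimes1$. All three vanish. Refining the filtration of $X$ by weights makes the new differential strictly triangular. So $X^\sharp$ is a twisted complex over $\cA^\sharp$.

If $d$ is the differential of $\hom(X,Y)$, then $\hom(X^\sharp,Y^\sharp)$ is the same space with differential $d+E$. The finite filtration by weight gives a spectral sequence from $\Ext^*(X,Y)$ to $\Ext^*(X^\sharp,Y^\sharp)$. For our objects it starts in weight $0$ alone, and so degenerates. The same holds for the other three morphism complexes between $X$ and $Y$. Hence $X^\sharp$ and $Y^\sharp$ have the same $\Ext$-groups as $X$ and $Y$, in the same degrees.

\smallskip
\emph{Step 3. Reduction to finite type.}
The $G$-invariant morphisms of $\cA$ form the $A_\infty$-category $\cA^\circ$ of $(Q^\circ,W^\circ)$. The operator $E$ is exact on each standard representation, so the inclusion $\cA^\circ\to\cA^\sharp$ is a quasi-isomorphism. It induces an equivalence of homotopy categories of twisted complexes \cite[Section 3]{Sei}. Over $\cA^\circ$, a $\frac12\bZ$-graded twisted complex is the direct sum of its integral and nonintegral parts. So this homotopy category is a product of two copies of $\cD(Q^\circ,W^\circ)$. The objects $X^\sharp$ and $Y^\sharp$ are indecomposable and have a nonzero $\Ext^1$ between them, so they lie in the same copy.

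Finally, by invariance, no cycle in $W$ contains exactly one occurrence of a paired arrow. Hence the Jacobian algebra of $(Q^\circ,W^\circ)$ is the quotient of $J$ by the paired arrows. So $W^\circ$ is rigid, and $(Q^\circ,W^\circ)$ is nondegenerate. Lemma \ref{L:noKronecker} now gives $\dim\Ext^1(X,Y)=\dim\Ext^1(X^\sharp,Y^\sharp)\leq1$.
\end{proof}

Since the $z_c$ are real parameters, double arrows control all larger multiplicities as well.

\begin{cor}\label{C:separating}
Let $B[\delta]$ come from a doubled QP as in Proposition \ref{P:cancel}, and let $m_1,\dots,m_r\geq2$ be integers. Suppose that a nondegenerate QP over $\bC$ has a symmetric grading with
\[
B(\lambda)=B[\delta_1(\lambda),\dots,\delta_r(\lambda)],\qquad\text{where }\delta_c(\lambda)=m_c-2+\lambda+\lambda^{-1}.
\]
Then this grading is separating.
\end{cor}

\begin{proof}
For real $\lambda\geq1$, define $z_c(\lambda)\geq1$ by $z_c+z_c^{-1}=\delta_c(\lambda)$. Each $z_c(\lambda)$ tends to infinity with $\lambda$. By Proposition \ref{P:cancel}, an off-diagonal entry of an iterated mutation of $B(\lambda)$ equals $\pm\ch H(z(\lambda))$ for some $H$. If $\ch H$ is not constant, then it contains a nonconstant monomial with nonnegative exponents. Its coefficients are nonnegative, so the entry is unbounded as $\lambda\to\infty$. Thus a constant entry comes from a constant character, and has absolute value at most $1$.
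\end{proof}

\section{Cluster tilting for preprojective algebras and singularities}

We now combine the results of Sections \ref{S:descent} and \ref{S:cancel}. In each case it remains only to exhibit a symmetric grading and a doubled QP.

\subsection{The categories $\cC_w$}

Let $\Delta$ be a finite graph without loops, with $m_{ij}$ edges between $i$ and $j$. It defines a symmetric Kac--Moody algebra, whose Cartan matrix has off-diagonal entries $-m_{ij}$. Choose an acyclic orientation of $\Delta$, and let $\Lambda$ be the completed preprojective algebra. Its quiver has arrows $a$ and $a^*$ for each edge $a$. For a Weyl group element $w$ with reduced expression $\mathbf w=(i_1,\dots,i_\ell)$, let $\Lambda_w$ be the quotient of $\Lambda$ by the product of the ideals $\Lambda(1-e_{i_k})\Lambda$, taken in order. Then $\cC_w$ is the category of submodules of finitely generated free $\Lambda_w$-modules. It is Frobenius and stably $2$-Calabi--Yau, and $\mathbf w$ determines a cluster tilting object $T_{\mathbf w}$ \cite{BIRS}. The category used in \cite{GLS11} is dual to this one, which makes no difference below.

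We recall the QP $(Q_{\mathbf w},W_{\mathbf w})$ of Buan, Iyama, Reiten and Smith. Start with vertices $1,\dots,\ell$, and say that $k$ has type $i_k$.
\begin{enumerate}
\item Draw a \emph{horizontal} arrow from each vertex to the preceding vertex of the same type, if there is one.
\item For each edge $a$ between $i$ and $j$, split the sequence of vertices of types $i$ and $j$ into maximal runs of the same type. Draw an arrow from the last vertex of each run to the last vertex of the next, and label it $a$ or $a^*$ according to its direction.
\item Delete the last vertex of each type.
\end{enumerate}
The potential is the sum of the cycles which consist of an arrow labelled $a$, then one labelled $a^*$, and then a horizontal path, minus the analogous cycles with $a$ and $a^*$ interchanged. By \cite[Section 6]{BIRSm}, over any algebraically closed field this potential is rigid, and its Jacobian algebra is the stable endomorphism algebra of $T_{\mathbf w}$. In particular it is finite dimensional.

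Let $Q^\circ_{\mathbf w}$ be obtained from $Q_{\mathbf w}$ by deleting all arrows between types $i$ and $j$ with $m_{ij}\geq2$. From now on $\cC_w$ is taken over $\bC$.

\begin{theorem}\label{T:Cw}
If $Q^\circ_{\mathbf w}$ has finite type, then the exchange graph of cluster tilting objects in $\cC_w$ is connected, and every rigid module in $\cC_w$ is reachable from $T_{\mathbf w}$. In particular, this holds for every $w$ if no $m_{ij}$ is equal to $1$.
\end{theorem}

\begin{proof}
Number the pairs $\{i,j\}$ with $m_{ij}\geq2$ as $c=1,\dots,r$, and write $m_c=m_{ij}$. The edges $a_1,\dots,a_{m_c}$ of such a pair all have the same orientation. Give degree $1$ to the arrows labelled $a_1$ or $a_2^*$, and degree $-1$ to those labelled $a_2$ or $a_1^*$. Do this for each $c$, and give all remaining arrows degree $0$. Then $W_{\mathbf w}$ has degree $0$. Interchanging the indices $1$ and $2$ for each $c$ preserves $W_{\mathbf w}$ and negates degrees, so the grading is symmetric.

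Let $\Delta'$ be the graph in which each multiplicity $m_c$ is replaced by $2$. It has the same Coxeter system as $\Delta$, so $\mathbf w$ is reduced for $\Delta'$, and the associated QP over $\Bbbk$ has rigid potential. Let the $c$-th factor of $G$ act by the standard representation on each parallel pair labelled $a_1,a_2$, and by its dual on each parallel pair labelled $a_1^*,a_2^*$. The standard representation is self-dual, and the tensors $a_1a_1^*+a_2a_2^*$ and $a_1^*a_1+a_2^*a_2$ are invariant. So this is a doubled QP, and its fixed arrows form $Q^\circ_{\mathbf w}$.

Each of its pairs corresponds to $m_c$ parallel arrows of $Q_{\mathbf w}$, of degrees $1,-1,0,\dots,0$. By Corollary \ref{C:separating}, our grading is separating. Corollary \ref{C:connected} gives the result for the stable category, and adding the projective-injective objects gives it for $\cC_w$. If no $m_{ij}$ is equal to $1$, then $Q^\circ_{\mathbf w}$ has only horizontal arrows, and is a disjoint union of quivers of type $A$.
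\end{proof}

\begin{cor}\label{C:monomials}
Under the hypothesis of Theorem \ref{T:Cw}, the cluster character of \cite{GLS11} is a bijection from the isomorphism classes of rigid modules in $\cC_w$ to the cluster monomials of $\bC[N(w)]$.
\end{cor}

\begin{proof}
By \cite{GLS11}, it is such a bijection on the reachable rigid modules. By Theorem \ref{T:Cw}, there are no others.
\end{proof}

\subsection{The singularities $\frac1n(1,1,n-2)$}

Let $n\geq3$ be odd, let $\bZ/n$ act on $\bC[[x,y,z]]$ with weights $1,1,-2$, and let $R$ be the invariant ring. It is an isolated Gorenstein singularity of dimension three, so the stable category of $\MCM R$ is $2$-Calabi--Yau. The $R$-module $T=\bC[[x,y,z]]$ is a cluster tilting object, and its endomorphism algebra is the skew group algebra, see \cite{Iya,IY}.

The skew group algebra is given by the McKay quiver, with vertices $\bZ/n$ and arrows $x,y\colon i\to i+1$ and $z\colon i\to i-2$, modulo the commutativity relations. These relations are the cyclic derivatives of $\sum_i e_i\,z(xy-yx)$. The summand $R$ of $T$ corresponds to the vertex $0$. So the stable endomorphism algebra of $T$ is the Jacobian algebra of the QP $(Q,W)$ obtained by deleting this vertex. There are no loops or $2$-cycles, as $n\geq3$ is odd.

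\begin{theorem}\label{T:MCM}
The exchange graph of cluster tilting objects in $\MCM R$ is connected, and every rigid MCM $R$-module is reachable from $T$.
\end{theorem}

\begin{proof}
We first show that $W$ is rigid over any field. Modulo the commutativity relations, a cycle of positive length in the McKay quiver is determined by its base vertex and a monomial in $x,y,z$. Fix a variable occurring in this monomial. Modulo commutators we may move the base vertex by the weight of this variable, which generates $\bZ/n$. So we may move it to $0$, and the cycle then vanishes in the Jacobian algebra of $(Q,W)$.

Over $\bC$, give $x,y,z$ degrees $1,-1,0$. The substitution $(x,y,z)\mapsto(y,-x,z)$ preserves $W$, so this grading is symmetric. Over $\Bbbk$, the action of $\mathrm{SL}_2$ on each pair $x,y$ makes $(Q,W)$ a doubled QP. Since $n$ is odd, the arrows $z$ form a single $n$-cycle in the McKay quiver, and so $Q^\circ$ has type $A_{n-1}$. The result follows from Corollary \ref{C:separating}, with $r=1$ and $m_1=2$, and Corollary \ref{C:connected}.
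\end{proof}

\end{document}
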